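\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\t{\mathbf{t}}
\def\<{\left<}
\def\>{\right>}
\def\M{\bar{\mathcal{M}}}
\def\S{\mathcal{S}}
\def\F{\mathcal{F}}
\def\R{\mathcal{R}}
\newcommand{\dd}[1]{\left<\!\left<#1\right>\!\right>}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[$g=1$ quantum K-invariants via the Hodge bundle]{The formula on $g=1$ quantum K-invariants\\ via the Hodge bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tang's K-theoretic Dijkgraaf--Witten formula, with a corrected definition of its twisted term. The correction is necessary: with the original definition, the formula fails for the point target space. The proof trades cotangent line bundles for the Hodge bundle and does not use Kawasaki's Riemann--Roch theorem.
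\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Fix a compact K\"ahler manifold $X$ and put $K=K^0(X)\otimes\Lambda$. Here $\Lambda$ is a $\mathbb{Q}$-algebra, complete with respect to an ideal $\Lambda_+$ containing the Novikov variables. We call an expression \emph{small} if it vanishes modulo $\Lambda_+$. The terms ``Laurent polynomial'' and ``rational function'' are meant modulo each power of $\Lambda_+$. Lee's virtual structure sheaf \cite{Lee01}, the evaluation maps $ev_i$ and the cotangent line bundles $L_i$ define the correlators
\[\<\t_1(L),\dots,\t_n(L)\>_{g,n,d}=\chi\Big(\M_{g,n}(X,d),\ \mathcal{O}^{vir}\otimes\prod_{i=1}^n(ev_i^*\t_i)(L_i)\Big)\]
of inputs $\t_i\in K[q^\pm]$. For a small input $\t$, we study the potential
\[\F_1(\t)=\sum_{n,d}\frac{Q^d}{n!}\<\t(L),\dots,\t(L)\>_{1,n,d}.\]

Its cohomological counterpart is given by the formula of Dijkgraaf and Witten \cite{DW}. In K-theory, Lee and Qu \cite{Lee12} treated the point target space. Tang \cite[Theorem 1]{Tang1} then stated a formula for every $X$, in terms of $g=0$ invariants, primary $g=1$ invariants, and $g=1$ invariants with at most four marked points and a single descendant. Permutation-equivariant versions appear in \cite{Tang2,Tang3}. All four K-theoretic papers apply Kawasaki's Riemann--Roch theorem and analyze the twisted strata.

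Tang's theorem is false as printed. We show in Section 2 that it assigns the value $119/24$ to an Euler characteristic equal to $3$. The fault lies in the definition of the term $F_1^{tw}$. We repair that definition, leave everything else unchanged, and prove the resulting statement for all targets and inputs.

\begin{thm}
Let $F_1(\tau)=\F_1(\tau)$ be the primary potential. Then
\[\F_1(\t)=F_1(\tau)+\frac1{24}\log\det\left(\frac{\partial\tau^\beta}{\partial t_0^\alpha}\right)+F_1^{tw}(\bar\t^{new})-F_1^{tw}(\bar\t^{fake}).\]
\end{thm}

Here is the notation. Only item (4) differs from \cite{Tang1}. Inside a correlator, $q$ and $x$ are scalars.
\begin{enumerate}
\setcounter{enumi}{-1}
\item For small $\tau\in K$, put
\[\dd{a_1,\dots,a_n}^\tau_{g,n}=\sum_{k,d}\frac{Q^d}{k!}\<a_1,\dots,a_n,\tau,\dots,\tau\>_{g,n+k,d}.\]
Take bases $\{\phi_\alpha\},\{\phi^\alpha\}$ dual under $(\phi,\psi)=\chi(X,\phi\otimes\psi)$. Let $[G^{\alpha\beta}]$ invert the matrix $G_{\alpha\beta}=(\phi_\alpha,\phi_\beta)+\dd{\phi_\alpha,\phi_\beta}^\tau_{0,2}$, and set
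\begin{align*}
\S_\tau\phi&=\sum_{\alpha,\beta}\left((\phi,\phi_\alpha)+\dd{\frac{\phi}{1-L/q},\phi_\alpha}^\tau_{0,2}\right)G^{\alpha\beta}\phi_\beta,\\
J(\tau)&=1-q+\tau+\sum_\alpha\phi^\alpha\dd{\frac{\phi_\alpha}{1-qL}}^\tau_{0,1}.
\end{align*}
\item Write $[f]_+$ for the Laurent polynomial such that $f-[f]_+$ is regular at $q=0$ and vanishes at $q=\infty$. The input $\t$ determines $\tau$ and $\bar\t$ through
\[1-q+\bar\t=[\S_\tau(1-q+\t)]_+,\qquad\bar\t(1)=0.\]
\item The $\tau^\beta$ and $t_0^\alpha$ are the coordinates of $\tau$ and $t_0=\t(1)$. Thus $\partial/\partial t_0^\alpha$ moves $\t$ in the constant direction $\phi_\alpha$.
\item Put $\bar\t^{fake}=J(\tau)-(1-q)$ and
\[\bar\t^{new}=\bar\t^{fake}+\bar\t(q)+\sum_\alpha\phi^\alpha\dd{\frac{\phi_\alpha}{1-qL},\bar\t(q)}^\tau_{0,2}.\]
\item For a small $K$-valued rational function $u(q)$, put $\hat u=1-q+u-J(0)$. Define $s_1,s_2,\dots$ by the $g=0$ equation
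\[J(\epsilon s_1+\epsilon^2s_2+\cdots)=J(0)+\epsilon\hat u.\]
Set $q=x^{-1}$ and $\R(f)=\sum_{a=0,1,\infty}\Res_{x=a}f\,\frac{dx}x$. Then
\[F_1^{tw}(u)=\R\left(\sum\frac{Q^d}{n!\,(1+k_1+\dots+k_n)}\<\frac{\hat u}{1-xL},s_{k_1},\dots,s_{k_n}\>_{1,n+1,d}\right).\]
The sum is over all $d$, all $0\le n\le3$, and all $k_i\ge1$ with $k_1+\dots+k_n\le3$.
\end{enumerate}
Replacing $(\hat u,s_1,s_2,s_3)$ by $(u,u,0,0)$ in (4) gives exactly the definition in \cite{Tang1}. So the correction consists in inverting $J$, and Theorem 1 reconstructs $\F_1$ from the same invariants as the original statement. The implicit equations in (1) and (4) are solved in the appendix.

Our proof shows that $\F_1(\t)$ is the \emph{primary} potential evaluated at an input $\sigma(H)$, where $H$ is the Hodge bundle. Written as a residue, this identity becomes Theorem 1. We need neither inertia stacks nor intersection numbers on $\M_{1,n}$. The logarithm comes from a single double pole on $\M_{1,1}$.

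Several ideas are borrowed. The use of the Ancestor-Descendant correspondence at $\bar\t(1)=0$ follows \cite{perm7,Tang1}, and our coordinates $(\tau,v)$ are those of Givental's overruled cone \cite{perm7}. Comparing $L_1$ with $H$ is the idea behind the $g=1$ topological recursion relation used in \cite{DW}. The dimension count on rational tails and the bound of four fixed points in Lemma \ref{vanish} are used in \cite{Lee12,Tang1} to discard twisted strata.

Section 1 contains the proof. Section 2 gives the counterexample to the uncorrected formula and tests the corrected one. Section 3 records a closed formula for the point target space.

\section{Proof of Theorem 1}

\subsection{Preparations}

As in \cite{perm7,Tang1}, we take for granted the axioms of $\mathcal{O}^{vir}$, which \cite{Lee01} establishes for projective $X$. If $X$ has odd cohomology, the splitting axiom requires $\{\phi_\alpha\}$ to include a basis of $K^1(X)\otimes\mathbb{Q}$, and $\tr$ and $\det$ are then taken in the super sense.

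For $n\ge1$, let $ct:\M_{1,n+k}(X,d)\to\M_{1,n}$ forget the map and the last $k$ points, and put $\bar L_i=ct^*L_i$. The Hodge line bundle $H$, with fiber $H^0(C,\omega_C)$, is compatible with these maps. We use four standard facts.

\smallskip
\textbf{(A)} \cite{WDVV,Lee01,perm7} The product $a*_\tau b=\sum\dd{a,b,\phi_\alpha}^\tau_{0,3}G^{\alpha\beta}\phi_\beta$ is commutative and associative, with unit $1$. Moreover,
\begin{gather*}
\S_\tau^{-1}b=b+\sum_\alpha\phi^\alpha\dd{\frac{\phi_\alpha}{1-qL},b}^\tau_{0,2},\qquad J(\tau)=(1-q)\S_\tau^{-1}1,\\
(1-q)\,\partial_a\S_\tau^{-1}=\S_\tau^{-1}\circ(a\,*_\tau).
\end{gather*}

\textbf{(B)} (Ancestor-Descendant correspondence \cite{perm7}) For $n\ge1$ and $a_i\in K[q^\pm]$,
\[\dd{a_1(L),\dots,a_n(L)}^\tau_{1,n}=\dd{[\S_\tau a_1]_+(\bar L),\dots,[\S_\tau a_n]_+(\bar L)}^\tau_{1,n}.\]
This remains true with a power of $H$ inserted on both sides. Indeed, the proof applies the splitting axiom to the zero divisors of $\bar L_i\to L_i$. There a chain of $g=0$ maps is attached to a $g=1$ map, and $H$ restricts to the Hodge bundle of the latter.

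\smallskip
\textbf{(C)} (Splitting axiom for a loop \cite{WDVV}, \cite[Section 3.7]{Lee01}) For $a\in K$, let
\[V_a=\sum_{k,d}\frac{Q^d}{k!}\,ct_*\Big(\mathcal{O}^{vir}\otimes ev_1^*a\otimes\prod_{j=2}^{k+1}ev_j^*\tau\Big),\]
a class on $\M_{1,1}$. Its pull-back along $\M_{0,3}\to\M_{1,1}$, that is, its rank, equals $\sum G^{\alpha\beta}\dd{a,\phi_\alpha,\phi_\beta}^\tau_{0,3}=\tr(a\,*_\tau)$.

\smallskip
\textbf{(D)} (See \cite{Lee12}) We have $\M_{1,1}=\mathbb{P}(4,6)$ and $L_1=H=\mathcal{O}(1)$. The powers of $H$ span $K(\M_{1,1})$, and
\[\chi\Big(\M_{1,1},\frac1{1-xH}\Big)=\frac1{(1-x^4)(1-x^6)}.\]

\smallskip
Define a Laurent polynomial $v$ by $1-q+\bar\t=(1-q)v$. The operators $\S_\tau^{\pm1}$ are regular at $q=0,\infty$, so $[\S_\tau^{\pm1}[f]_+]_+=[\S_\tau^{\pm1}f]_+$. Together with (A), this gives
\begin{equation}\label{cone}
1-q+\t=[(1-q)\S_\tau^{-1}v]_+,\qquad 1-q+\bar\t^{new}=(1-q)\S_\tau^{-1}v.
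\end{equation}
Conversely, every pair $(\tau,v)$ with $\tau$ and $v-1$ small arises from the input $\t$ defined by the first equation. The pair $(\tau,1)$ corresponds to $\t=\tau$. In a family of inputs, differentiating the first equation by means of (A) yields
\begin{equation}\label{var}
[\S_\tau\dot\t]_+=(1-q)\dot v+\dot\tau*_\tau v.
\end{equation}

\subsection{Trading descendants for the Hodge bundle}

\begin{lemma}\label{sigma}
There is a small Laurent polynomial $w(q)$ such that $\sigma=\tau+(1-q)w$ satisfies $J(\sigma)=1-q+\bar\t^{new}$. Moreover,
\[\log\det\left(\frac{\partial\tau^\beta}{\partial t_0^\alpha}\right)=-\tr(w(1)\,*_\tau).\]
\end{lemma}

\begin{proof}
For small $w$, put $T_\epsilon=\S_{\tau+\epsilon(1-q)w}\,\S_\tau^{-1}$. By (A),
\begin{equation}\label{ode}
\frac{dT_\epsilon}{d\epsilon}=-(w\,*_{\tau+\epsilon(1-q)w})\circ T_\epsilon,\qquad T_0=1.
\end{equation}
Hence $T_\epsilon$ is a power series in $w$ whose coefficients are polynomials in $q$ and $\epsilon$. Also, $T_1v$ equals $v-w$ plus terms of degree at least $2$ in $(w,v-1)$. Successive approximation therefore gives a small Laurent polynomial $w$ with $T_1v=1$. This equation says $\S_\sigma^{-1}1=\S_\tau^{-1}v$, which is the first claim.

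At $q=1$, equation \eqref{ode} gives $T_1=\exp(-w(1)*_\tau)$, so multiplication by $v(1)$ is $\exp(w(1)*_\tau)$. Take $\dot\t=\phi_\alpha$ in \eqref{var}. Since $\S_\tau=1$ at $q=\infty$, the left-hand side is $\phi_\alpha$. Setting $q=1$ gives $\partial\tau/\partial t_0^\alpha=\exp(-w(1)*_\tau)\phi_\alpha$.
\end{proof}

\begin{lemma}\label{vanish}
Let $P=\prod_{j=2}^n(1-L_j)\in K(\M_{1,n})$. Then
\begin{enumerate}
\item $(L_1-H)P=0$ for $n\ge1$;
\item $(1-H)^{n+1}P=0$ for $n\ge5$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a smooth quasi-projective variety of dimension $r$, a product of $r+1$ classes of rank $0$ vanishes. Let $D_I=\M_{0,|I|+1}\times\M_{1,n-|I|+1}$ be the divisor where the points of $I$ lie on a rational tail. On $D_I$, at least $|I|-1$ factors of $P$ are pulled back from $\M_{0,|I|+1}$, which has dimension $|I|-2$. So $P|_{D_I}=0$.

Let $U$ be the complement of all the $D_I$. By the localization sequence, a class that vanishes on $U$ is a sum of push-forwards from the $D_I$. By the projection formula, $P$ kills it. It thus suffices to show that $L_1-H$ and, for $n\ge5$, $(1-H)^{n+1}$ vanish on $U$.

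A curve $C$ in $U$ is smooth or a cycle of rational curves. So $\omega_C$ is trivial, and evaluation $H\to L_1$ is an isomorphism on $U$. This proves (1).

A nontrivial automorphism of a smooth $C$ fixes at most $4$ points. Each component of a stable cycle is marked, hence preserved by automorphisms. A nontrivial automorphism of a cycle must therefore reverse it. This forces at most $2$ components, with at most $2$ fixed smooth points on each. So for $n\ge5$ the stack $U$ is a smooth quasi-projective variety of dimension $n$, which proves (2).
\end{proof}

For a Laurent polynomial $f$, let $\F_1^f$ be the potential with $f(H)$ inserted in every correlator.

\begin{prop}\label{hodge}
We have $\F_1^f(\t)=\F_1^f(\sigma(H))$. In particular,
\[\F_1(\t)=\sum_{n,d}\frac{Q^d}{n!}\<\sigma(H),\dots,\sigma(H)\>_{1,n,d}.\]
\end{prop}

\begin{proof}
Adjoin to $\Lambda$ an invertible variable $h$, which is replaced by $H$ in $g=1$ correlators. Fact (B) persists over this ring, since it holds with any power of $H$ inserted. With $T_\epsilon$ as in \eqref{ode}, consider the pairs
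\[\tau_\epsilon=\tau+\epsilon(1-h)w(h),\qquad v_\epsilon(q)=T_\epsilon(h)v(h)+(1-\epsilon)\big(v(q)-v(h)\big).\]
As $\epsilon$ goes from $0$ to $1$, they go from $(\tau,v)$ to $(\sigma(h),1)$. So the corresponding inputs $\t_\epsilon$ go from $\t$ to $\sigma(h)$.

Expand the derivative of $\F_1^f(\t_\epsilon)$ around $\tau_\epsilon$ and apply (B). This gives
\[\frac{d}{d\epsilon}\F_1^f(\t_\epsilon)=\sum_{n\ge1}\frac1{(n-1)!}\dd{f(H)\,b(\bar L),\bar\t_\epsilon(\bar L),\dots,\bar\t_\epsilon(\bar L)}^{\tau_\epsilon}_{1,n},\]
where, by \eqref{cone} and \eqref{var},
\begin{align*}
\bar\t_\epsilon&=[\S_{\tau_\epsilon}(\t_\epsilon-\tau_\epsilon)]_+=(1-q)(v_\epsilon-1),\\
b&=[\S_{\tau_\epsilon}\dot\t_\epsilon]_+=(1-q)\dot v_\epsilon+(1-h)\,w(h)*_{\tau_\epsilon}v_\epsilon.
\end{align*}
By \eqref{ode}, $b$ vanishes at $q=h$, so it is divisible by $q-h$. The integrand of the $n$-th term is therefore a multiple of $ct^*\big((L_1-H)P\big)$, which is zero by Lemma \ref{vanish}(1). Hence $\F_1^f(\t_\epsilon)$ is constant.
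\end{proof}

\subsection{The residue at $x=1$}

From now on $q=x^{-1}$. For small $s$, put
\[\Psi(s)=\sum_{n\ge1,\,d}\frac{Q^d}{n!}\<\frac{s}{1-xH},s,\dots,s\>_{1,n,d}.\]
The expansions of $1/(1-xH)$ at $0$ and $\infty$ are $\sum_{k\ge0}x^kH^k$ and $-\sum_{k<0}x^kH^k$. Thus $(\Res_0+\Res_\infty)\frac{p(q)}{1-xH}\frac{dx}x=p(H)$ for every Laurent polynomial $p$, and Proposition \ref{hodge} becomes
\begin{equation}\label{res}
\F_1^f(\t)-\F_1^f(\tau)=(\Res_0+\Res_\infty)\,f(q)\big(\Psi(\sigma)-\Psi(\tau)\big)\frac{dx}x.
\end{equation}

Since $(H^k-x^{-k})/(1-xH)$ is a Laurent polynomial, (D) implies that every class $V$ on $\M_{1,1}$ satisfies
\[\chi\Big(\M_{1,1},\frac V{1-xH}\Big)=\frac{\rk V}{24(x-1)^2}+O\Big(\frac1{x-1}\Big).\]
Apply this, after pushing forward to $\M_{1,1}$, to the Taylor expansion
\[\Psi(\sigma)-\Psi(\tau)=\sum_{n\ge1}\frac{(1-x^{-1})^n}{n!}\dd{\frac{w}{1-xH},w,\dots,w}^\tau_{1,n}.\]
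The terms with $n\ge2$ are regular at $x=1$. By (C), the term with $n=1$ has a simple pole there, with residue $\frac1{24}\tr(w(1)*_\tau)$. Lemma \ref{sigma} and \eqref{res} with $f=1$ now give
\begin{equation}\label{almost}
\F_1(\t)=F_1(\tau)+\frac1{24}\log\det\left(\frac{\partial\tau^\beta}{\partial t_0^\alpha}\right)+\R\big(\Psi(\sigma)\big)-\R\big(\Psi(\tau)\big).
\end{equation}

\subsection{Reduction to four marked points}

It remains to identify the last two terms of \eqref{almost}. Let $z\in K$ have formal variables as coordinates. Applied to the pair $(0,1+z)$, Lemma \ref{sigma} provides $\sigma_z$ with
\[J(\sigma_z)=J(0)+(1-q)\S_0^{-1}z.\]
Write $\Psi(\sigma_z)=\sum_{m\ge1}\Psi_m(z)$, with $\Psi_m$ homogeneous of degree $m$. For this pair $\bar\t=(1-q)z$. So by (B), the degree $m$ part of \eqref{res} reads
\[\frac1{m!}\dd{f(H)(1-\bar L)z,\dots,(1-\bar L)z}^{0}_{1,m}=(\Res_0+\Res_\infty)\,f(q)\Psi_m(z)\frac{dx}x.\]
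Let $m\ge5$. By Lemma \ref{vanish}(2), the left-hand side vanishes for $f=q^k(1-q)^{m+1}$ and all $k\in\mathbb{Z}$. Hence $(1-q)^{m+1}\Psi_m$ has the same expansion at $0$ as at $\infty$, and so it is a Laurent polynomial. Thus \emph{for $m\ge5$, the coefficients of $\Psi_m$ have poles only at $0,1,\infty$.}

Now let $u$ be $\bar\t^{new}$ or $\bar\t^{fake}$, and substitute $z=\S_0\hat u/(1-q)$. By the uniqueness of small solutions (see the appendix), $\sigma_z$ becomes $\sigma$ or $\tau$ respectively, and $s=\sigma_{\epsilon z}$ is the series $\sum\epsilon^ks_k$ of item (4). By \eqref{cone} and (A),
\[z=\S_0\S_\tau^{-1}v-1\qquad\text{or}\qquad z=\S_0\S_\tau^{-1}1-1.\]
The operator $\S_0\S_\tau^{-1}$ is the solution $T_1$ of \eqref{ode} with $-\tau/(1-q)$ in place of $w$. So $z$ also has poles only at $0,1,\infty$. By the residue theorem, $\R(\Psi_m(z))=0$ for $m\ge5$.

Finally we compute $\Psi_1,\dots,\Psi_4$. For $n=1$ we have $\bar L=H$. If $\S_\tau=\sum_{j\ge0}S_jq^{-j}$ is the expansion at $q=\infty$, then $[q^k\S_\tau]_+=\sum_{j\le k}S_jq^{k-j}$. Applying (B) to $aL^k$ and summing with weights $x^k$, we get, for all $a$ and $\tau$,
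\[\dd{\frac{a}{1-xL}}^\tau_{1,1}=\dd{\frac{\S_\tau a}{1-xH}}^\tau_{1,1}.\]
Differentiating $J(s)=J(0)+\epsilon\hat u$ by means of (A) gives $\dot s=\S_s\hat u$. Therefore
\[\sum_{m\ge1}m\,\epsilon^{m-1}\Psi_m(z)=\frac{d}{d\epsilon}\Psi(s)=\dd{\frac{\S_s\hat u}{1-xH}}^s_{1,1}=\dd{\frac{\hat u}{1-xL}}^s_{1,1}.\]
The coefficient of $\epsilon^{m-1}$ gives
\[\Psi_m(z)=\sum_{n,d}\ \sum_{k_1+\dots+k_n=m-1}\frac{Q^d}{n!\,m}\<\frac{\hat u}{1-xL},s_{k_1},\dots,s_{k_n}\>_{1,n+1,d}.\]
Summing over $m\le4$, we obtain $\R(\Psi(\sigma_z))=F_1^{tw}(u)$. So \eqref{almost} is Theorem 1. \qed

\section{Example: $\<1-L,1-L,1-L\>_{1,3}$ of the point target space}

Let $X=pt$ and $\t=c(1-q)$, where $c$ is a formal variable. The invariant in the title is the coefficient of $c^3/3!$ in $\F_1(\t)$.

\subsection{Direct computation}

For the forgetful map $\pi:\M_{1,n+1}\to\M_{1,n}$ we have $\pi_*1=1-H^{-1}$ and $\pi_*L_{n+1}=H-1+n$. Also, $1-L_{n+1}$ kills $L_i-\pi^*L_i$. So the invariant is the Euler characteristic on $\M_{1,1}$ of
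\[(1-H)(1-H-H^{-1})(-H-H^{-1})=H^{-2}-2H^{-1}+3-3H+2H^2-H^3.\]
On $\mathbb{P}(4,6)$ we have $\chi(H^k)=0$ for $0<|k|\le3$. Hence the invariant equals $3$, in agreement with \cite{Lee12}.

\subsection{Computation via Theorem 1}

Here $J(s)=(1-q)e^{s/(1-q)}$ and $\S_0=1$. Thus
\[\tau=0,\qquad v=1+c,\qquad\bar\t^{new}=\bar\t=\t,\qquad\bar\t^{fake}=0,\qquad\frac{\partial\tau}{\partial t_0}=\frac1{1+c}.\]
The logarithm contributes $-\frac2{24}$ to the coefficient of $c^3/3!$. For $u=\t$ we have $\sum\epsilon^ks_k=(1-q)\log(1+\epsilon c)$, so $\hat u=s_1=c(1-q)$ and $s_2=-c^2(1-q)/2$.

For $n\le3$, the string equation \cite[Section 4.4]{Lee01} and (D) give
\begin{align*}
\<\frac1{1-xL},1,\dots,1\>_{1,n+1}&=\chi\left(\M_{1,1},\frac{\big((1-x)^{-1}-H^{-1}\big)^n}{1-xH}\right)\\
&=\frac{(1-x+x^2)^n}{(1-x)^n(1-x^4)(1-x^6)}.
\end{align*}
Multiply this by $(1-q)^{n+1}$, apply $\R$, and call the result $R_n$. Adding the residues at $0,1,\infty$ in this order, we find
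\begin{align*}
R_1&=\R\left(\frac{(1-x)(1-x+x^2)}{x^2(1-x^4)(1-x^6)}\right)=2-\frac1{24}+0=\frac{47}{24},\\
R_2&=\R\left(\frac{(x-1)(1-x+x^2)^2}{x^3(1-x^4)(1-x^6)}\right)=5+\frac1{24}+0=\frac{121}{24}.
\end{align*}
The cubic terms of $F_1^{tw}(\t)$ are $R_2c^3/6$, from $(k_1,k_2)=(1,1)$, and $-R_1c^3/6$, from $k_1=2$.

\subsection{Comparison}

Theorem 1 gives $(-2+121-47)/24=3$, as it should. The definition of $F_1^{tw}$ in \cite{Tang1} lacks the term with $s_2$ and gives $119/24$, which is not an integer. For the point, the two definitions agree up to second order in $\t$. This is why the $2$-point test in \cite[Section 2]{Tang1} cannot distinguish them.

\section{All $g=1$ invariants of the point target space}

\begin{prop}
For $X=pt$ and $v(q)=1+\bar\t(q)/(1-q)$,
\[\F_1(\t)=\chi\left(\M_{1,1},\ \frac{e^{\tau(1-H^{-1})}\,v(H)^{2-H-H^{-1}}-1}{1-H^{-1}}\right),\]
where the fraction is first expanded as a power series in $\tau$ and $v-1$.
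\end{prop}

\begin{proof}
Equation \eqref{ode} gives $T_1=e^{-w}$, so $\sigma=\tau+(1-q)\log v$. Since $\pi_*1=1-H^{-1}$, Proposition \ref{hodge} expresses $\F_1(\t)$ as the Euler characteristic of $\sum_{n\ge1}\sigma(H)^n(1-H^{-1})^{n-1}/n!$ on $\M_{1,1}$. This series sums to the stated fraction.
\end{proof}

\section*{Appendix: Recursive formulas for $\tau$, $s$ and $w$}

Suppose a map from small elements to small elements turns congruences modulo $\Lambda_+^k$ into congruences modulo $\Lambda_+^{k+1}$. By completeness it has a unique fixed point, the limit of the iterates of $0$. Our three implicit equations are fixed point equations of this kind.
\begin{enumerate}
\item The equation $\bar\t(1)=0$ corresponds to $\tau\mapsto\t(1)+[(\S_\tau-1)(\t-\tau)]_+(1)$, because $\bar\t=[\S_\tau(\t-\tau)]_+$. Both factors in the bracket are small.
\item The equation $J(s)=J(0)+y$, for a small rational function $y$, corresponds to $s\mapsto s-J(s)+J(0)+y$. The differential $1-\S_s^{-1}$ of this map is small.
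\item The equation $T_1v=1$ corresponds to $w\mapsto w+T_1v-1$. This map preserves Laurent polynomials, and equals $v-1$ plus terms of degree at least $2$ in $(w,v-1)$.
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{DW} R. Dijkgraaf, E. Witten. Mean field theory, topological field theory, and multi-matrix models. {\it Nuclear Phys. B} 342: 486--522, 1990.

\bibitem{WDVV} A.B. Givental. On the WDVV equation in quantum K-theory. {\it Michigan Math. J.} 48: 295--304, 2000.

\bibitem{perm7} A.B. Givental. Permutation-equivariant quantum K-theory VII. General theory. {\it arXiv:1510.03076}, 2015.

\bibitem{Lee01} Y.-P. Lee. Quantum K-theory, I: Foundations. {\it Duke Math. J.} 121 (3): 389--424, 2004.

\bibitem{Lee12} Y.-P. Lee, F. Qu. Euler characteristics of universal cotangent line bundles on $\M_{1,n}$. {\it Proc. Amer. Math. Soc.} 142: 429--440, 2014.

\bibitem{Tang1} D. Tang. A formula on $g=1$ quantum K-invariants. {\it arXiv:2411.06053}, 2024.

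\bibitem{Tang2} D. Tang. Two reconstruction theorems in permutation equivariant quantum K-theory. {\it arXiv:2411.07487}, 2024.

\bibitem{Tang3} D. Tang. Reconstruction of $g=1$ permutation equivariant quantum K-invariants. {\it arXiv:2502.06187}, 2025.

\end{thebibliography}
\end{document}
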